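\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A direct reduction of finite tracial rank to tracial rank one}
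\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a unital simple \CA\ of finite
tracial rank has tracial rank at most one. The proof allows slow dimension
growth, and it uses no $K$-theory, ${\cZ}$-stability, amenability or UCT.
Together with the classification of algebras of tracial rank one, it yields
Lin's theorem that a unital separable simple \CA\ is an AH-algebra with no
dimension growth if it is locally AH with no dimension growth or, more
generally, if it is amenable, satisfies the UCT and has finite tracial rank.
\end{abstract}

\section{Introduction}

Unital simple AH-algebras with no dimension growth were classified by Elliott,
Gong and Li (\cite{EGL}), on the basis of Gong's decomposition and reduction
theorems (\cite{G}). It is natural to ask whether the inductive limit in that
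result can be replaced by local approximation. This is not a formality, since
Dadarlat and Eilers (\cite{DE}) found locally AH algebras which are not AH. For
simple algebras of real rank zero the question was answered by Lin and by Winter
(\cite{L04}, \cite{W07}). A related question, going back to the introduction of
tracial rank in \cite{L01}, is whether a simple \CA\ can have finite tracial rank
greater than one. In \cite{L15}, Lin proved the following two theorems.

\begin{thm}\label{T1}
A unital separable simple \CA\ which is locally AH with no dimension growth is
isomorphic to a unital simple AH-algebra with no dimension growth.
\end{thm}

\begin{thm}\label{T2}
A unital separable simple amenable \CA\ which has finite tracial rank and
satisfies the UCT has tracial rank at most one, and is isomorphic to a unital
simple AH-algebra with no dimension growth.
\end{thm}

For algebras of tracial rank at most one, the isomorphism was already known from
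\cite{L07} (see \ref{class} below). The problem is therefore to lower the
tracial rank. The solution in \cite{L15} is indirect. An existence theorem, a
homotopy lemma and a uniqueness theorem, tied together by an induction on
dimension, show that $A\otimes Q$ has tracial rank at most one, where $Q$ is the
universal UHF-algebra. Separate arguments show that $A$ is ${\cZ}$-stable and has
the Elliott invariant of an AH-algebra. The classification of algebras of
rational tracial rank one (\cite{L11}) then gives the isomorphism, and the bound
on the tracial rank of $A$ is read off from it.

Later work shortens parts of this route. Rational tracial approximation can be
obtained from Winter's embedding technique (\cite[Theorem 2.2]{W16}), or it can be
bypassed by quoting the classification of all unital separable simple amenable
${\cZ}$-stable \CA s with the UCT (see \cite{EGLN}, \cite{CGSTW} and the references
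there). Either way one still needs ${\cZ}$-stability, an analysis of the invariant,
and a classification theorem for a class larger than the one in question. A
recent result of Lin (\cite{L26}) gives a one-dimensional approximation of finite
simple amenable ${\cZ}$-stable algebras without the UCT, but by cones, with a
positive contraction in place of the projection.

In this note the tracial rank is lowered directly, inside $A$. We prove the
following.

\begin{thm}\label{T3}
Let $A$ be a unital simple \CA\ which has finite tracial rank or belongs to the
class ${\cC}_1$ of Definition~\ref{Dtr}. Then $A$ has tracial rank at most one.
\end{thm}

As far as we know, this has not been proved before without amenability and the
UCT. The proof is given in full. It relies only on functional calculus, the basic
properties of Cuntz comparison and of ultrapowers, and a dimension count. No result
of \cite{L15} is used. Theorems \ref{T1} and \ref{T2} follow at once, and
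${\cZ}$-stability, which is an ingredient in \cite{L15}, becomes a corollary.

Here is the idea. By Morita equivalence it is enough to approximate a commutative
subalgebra $C(X)\subset A$. Take a fine partition of unity on $X$, listed along a
path through $X$, and set aside a small projection $e_l$ under its $l$-th member.
What is left of the partition can be changed into commuting elements
$a_1,\dots,a_n$ which are nearly projections in trace. Outside a region of very
small trace, a given $f\in C(X)$ is then close to a function of the single element
$h=\sum_l l\,a_l$. The exceptional region is repaired by a partial isometry, which
carries the part where $h$ is near $l$ into $e_l$, where $f$ has the right value.
Since $C^*(h)$ has one-dimensional spectrum, this lowers the dimension to one in a
single step.

Several ingredients have precedents. Approximating traces by maps through a path
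is due to Li (\cite{Li}), and splitting off small point evaluations is a standard
device of Lin (see \cite[3.7]{L07}). Moving a model into position by a sum of
local intertwiners with orthogonal ranges comes from \cite{SW} and \cite{W16}.
There the room for these ranges is provided by a UHF tensor factor, while here
it is provided by the $e_l$. The treatment of the small remainder is in the spirit of
property (SI) of Matui and Sato (\cite{MS}). Lemma \ref{variance} is an elementary
substitute for Winter's central divisibility (\cite[Lemma 5.11]{W12}; see also
\cite{Va}). Proposition \ref{round} is akin to the passage from uniform property
$\Gamma$ to the small boundary property in \cite{EN} and \cite{KLTV}, and lower bounds
for variances are also used to produce projections in \cite[Section 4]{Ga}.

Section 2 contains notation and definitions. Section 3 proves the three
regularity properties that we need. Section 4 deals with partitions of unity, and
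Section 5 with commutative subalgebras. The theorems above are proved in
Section 6. Section 7 is an appendix with a short proof of a known comparison
lemma.

\section{Preliminaries}

\begin{NN}\label{cuntz}
Let $A$ be a unital \CA. We write $T(A)$ for its tracial state space, $A_+^1$ for
its positive contractions, and $\Her(b)=\overline{bAb}$ for $b\in A_+$. If $A$ is
simple, $T(A)\ne\emptyset$ and $b\ne 0$, then $\min_{\tau\in T(A)}\tau(b)>0$. For
$\eta>0$, let $\psi_\eta$ be the continuous function which is $0$ on $[0,\eta/2]$,
$1$ on $[\eta,\infty)$ and linear in between.

For $a,b\in A_+$, write $a\lesssim b$ if $a$ is a limit of elements $x^*bx$. The
following facts are standard (see \cite[Section 2]{R}).
\begin{enumerate}
\item[(i)] If $\|a-b\|<\eta$, then $(a-\eta)_+\lesssim b$.
\item[(ii)] If $a\lesssim b$ and $\eta>0$, then each positive element of
$\Her((a-\eta)_+)$ has the form $v^*v$ with $vv^*\in\Her(b)$.
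\item[(iii)] If $a_1\lesssim b_1$, $a_2\lesssim b_2$ and $b_1b_2=0$, then
$a_1+a_2\lesssim b_1+b_2$.
\end{enumerate}
\end{NN}

\begin{df}
By a \emph{block} we mean a \CA\ $C=PM_r(C(X))P$, where $X$ is a non-empty compact
metrizable space of finite covering dimension and $P$ is a projection which
vanishes nowhere. For $x\in X$ and $c\in C$ put
\[
N(x)=\rank P(x),\qquad \tr_x(c)=\frac{{\rm Tr}\,c(x)}{N(x)},\qquad
\rk_x(c)=\frac{\rank c(x)}{N(x)},\qquad
\eta(C)=\max_{x\in X}\frac{\dim X+1}{N(x)}.
\]
Traces on $C$ are integrals of the $\tr_x$. Hence, if $C\subset A$,
\begin{equation}\label{fibre}
|\tau(c)|\le \max_{x\in X}|\tr_x(c)|\qquad (c\in C,\ \tau\in T(A)).
\end{equation}
Let ${\cI}_d$ be the class of blocks with $\dim X\le d$. Let ${\cI}$ be the class of
finite direct sums of algebras $M_k$ and $M_k(C([0,1]))$. It is closed under
passing to matrix algebras and to non-zero unital corners.
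\end{df}

\begin{df}\label{Dtr}
Let ${\mathcal B}$ be a class of blocks. A unital simple \CA\ $A$ is \emph{tracially in
${\mathcal B}$} if, for every finite set ${\cF}\subset A$, every $\ep>0$ and every non-zero
$a\in A_+$, there is a \SCA\ $C\in{\mathcal B}$ of $A$, with unit $p\neq0$, such that
\[
\|[p,x]\|<\ep\ \text{ and }\ \dist(pxp,C)<\ep\ \text{ for all } x\in{\cF},
\qquad\text{and}\qquad 1-p\lesssim a.
\]
We write $A\in{\cC}_1$ if, for every $\eta>0$, $A$ is tracially in the class of blocks
with $\eta(C)<\eta$.

The algebra $A$ has \emph{tracial rank at most $d$} if it is tracially in the class
of blocks over finite CW complexes of dimension at most $d$ (\cite{L01}). So finite
tracial rank implies that $A$ is tracially in some ${\cI}_d$, and an algebra which is
tracially in ${\cI}$ has tracial rank at most one. Finally, $A$ is \emph{locally AH with
no dimension growth} if, for some $d$, every finite subset of $A$ lies arbitrarily
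close to a \SCA\ belonging to ${\cI}_d$.

In \cite{L15} the spaces $X$ are compact subsets of finite CW complexes, so the
classes considered there are contained in these.
\end{df}

The next lemma is a form of Toms's comparison theorem (\cite{T}). A proof is given
in the appendix.

\begin{lem}\label{rank}
Let $X$ be a compact metrizable space with $\dim X\le d$, let
$a,b\in M_r(C(X))_+$ and let $\gamma>0$. If
$\rank a(x)+d\le\rank\,(b(x)-\gamma)_+$ for all $x\in X$, then $a\lesssim b$.
\end{lem}

If $a$ and $b$ lie in $PM_r(C(X))P$, then compression by $P$ shows that
$a\lesssim b$ in that algebra.

\section{Regularity properties of the class ${\cC}_1$}

The results of this section are close to ones in Sections 4--6 of \cite{L15}. We
need only weak forms, which have short proofs.

\begin{NN}\label{net}
Let $A$ be tracially in ${\cI}_d$, or in ${\cC}_1$. Any two non-zero $a_1,a_2\in A_+$
have a common non-zero lower bound for $\lesssim$, namely $|a_1xa_2|$ for a suitable
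$x$. Hence there is a net of blocks $C_\la\subset A$, with base spaces $X_\la$ and
units $p_\la$, and for each $a\in A$ there are $a_\la\in C_\la$, such that
\[
\|[p_\la,a]\|\to0,\qquad \|p_\la ap_\la-a_\la\|\to 0,
\]
and $1-p_\la\lesssim b$ eventually, for each non-zero $b\in A_+$. In the first case we
take $C_\la\in{\cI}_d$, and in the second we arrange that
$\eta_\la:=\eta(C_\la)\to0$. We choose $a_\la$ to be a positive contraction when $a$
is one. The maps $a\mapsto a_\la$ are asymptotically unital $*$-homomorphisms
from $A$ to $C_\la$.
\end{NN}

\begin{lem}\label{inC1}
If $A$ is infinite dimensional and tracially in ${\cI}_d$, then $A\in{\cC}_1$.
\end{lem}

\begin{proof}
It suffices to show that $\min_{x\in X_\la}N(x)\to\infty$. If not, then along a subnet
there are points $x_\la$ at which the fibre is one fixed $M_k$. A pointwise limit of
the maps $a\mapsto a_\la(x_\la)$, along a further subnet, is a unital
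$*$-homomorphism $A\to M_k$. This is impossible, as $A$ is simple and infinite
dimensional.
\end{proof}

From here to the end of Section 5, $A$ is a unital simple \CA\ in ${\cC}_1$.

\begin{lem}\label{transfer}
The set $T(A)$ is not empty. Let $g\in A_+^1$, let $\gamma>0$, and let $J$ be an open
interval containing $\tau(g)$ for all $\tau\in T(A)$. The following hold for all large
$\la$.
\begin{enumerate}
\item[{\rm (a)}] $\tr_x(g_\la)\in J$ for all $x\in X_\la$.
\item[{\rm (b)}] If $b\in (C_\la)_+$ and $\rk_x(b)+\gamma\le\tr_x(g_\la)$ for all
$x\in X_\la$, then $b\lesssim g$ in $A$.
\item[{\rm (c)}] There are mutually orthogonal projections
$e_{\la,1},e_{\la,2},\ldots\in C_\la$ such that $e_{\la,j}(x)$ has rank one if
$j\le N(x)/2+1$ and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For any subnet and any points $x_\la\in X_\la$, the maps
$a\mapsto\tr_{x_\la}(a_\la)$ have a pointwise cluster point, which is a tracial state
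of $A$. This gives $T(A)\ne\emptyset$ and (a).

For (b), take $\la$ so large that $\eta_\la$ and $\|g_\la-p_\la gp_\la\|$ are less than
$\gamma/3$. Then
\[
\rk_x\big((g_\la-2\gamma/3)_+\big)\ge\tr_x(g_\la)-2\gamma/3\ge \rk_x(b)+\eta_\la .
\]
By \ref{rank} and \ref{cuntz}(i),
$b\lesssim(g_\la-\gamma/3)_+\lesssim p_\la gp_\la\lesssim g$.

For (c), write $C_\la=PM_r(C(X_\la))P$. If $\eta_\la\le 1/2$, then by \ref{rank} the
diagonal projection whose first $\lfloor N(x)/2\rfloor+1$ entries at $x$ are $1$, and
whose other entries are $0$, is equivalent to a subprojection of $P$. Carry its
diagonal summands into $C_\la$ by this equivalence.
\end{proof}

\begin{prop}\label{reg}
\begin{enumerate}
\item[{\rm (1)}] For every non-zero $g\in A_+$ and $\ep>0$, there is a non-zero
projection $e\in\Her(g)$ with $\tau(e)<\ep$ for all $\tau\in T(A)$.
\item[{\rm (2)}] For every non-zero projection $e\in A$ and $\eta>0$, there is $\dt>0$
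such that $(b-\eta)_+\lesssim e$ whenever $b\in A_+^1$ and $\tau(b)<\dt$ for all
$\tau\in T(A)$.
\item[{\rm (3)}] For every $g\in A_+^1$ and $\ep>0$, there is $y\in A_+^1$ such that
$\ep y\le g$ and
\[
|\tau(y^k)-\tfrac12\tau(g)|\le\ep\qquad(k=1,2,\ \ \tau\in T(A)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume $\|g\|\le1$. Let $0<2\gamma<\min_\tau\tau(g)$. For large $\la$ we have
$\rk_x(e_{\la,1})\le\eta_\la<\min\{\gamma,\ep\}$ and $\tr_x(g_\la)>2\gamma$ for all $x$.
So $e_{\la,1}\lesssim g$ by \ref{transfer}(b), and $e_{\la,1}$ is equivalent to a
projection in $\Her(g)$. Its traces are less than $\ep$ by \eqref{fibre}.

It follows from (1) that a non-zero projection can be split into any finite number
of non-zero projections. It also follows that $\tau(1-p_\la)\to0$, and hence
$\tau(a_\la)\to\tau(a)$ for each $a\in A$, uniformly on $T(A)$.

(2) Split $e=e'+e''$ into non-zero projections. Let $0<2\gamma<\min_\tau\tau(e')$ and
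$\dt=\gamma\eta/2$. Given $b$, put $c=(b_\la-\eta/2)_+$. For large $\la$ we have
$\tr_x(b_\la)<\dt$, so that $\rk_x(c)\le\gamma$ for all $x$, and $c\lesssim e'$ by
\ref{transfer}. For large $\la$ we also have $1-p_\la\lesssim e''$ and
\[
\|b-c-(1-p_\la)b(1-p_\la)\|<\eta .
\]
Now apply (i) and (iii) of \ref{cuntz}.

(3) Put $g'=(g-\ep)_+$. If $g'=0$, take $y=0$. Otherwise let
$0<4\gamma<\min_\tau\tau(g')$. For large $\la$ define
\[
t(x)=\tfrac12N(x)\tr_x(g'_\la),\qquad
b=\sum_{j\ge1}\min\{1,(t-j+1)_+\}\,e_{\la,j}\in C_\la .
\]
The matrix $b(x)$ has $\lfloor t(x)\rfloor$ eigenvalues equal to $1$ and at most one
other non-zero eigenvalue. Therefore
\[
\rk_x(b)\le\tfrac12\tr_x(g'_\la)+\eta_\la\quad\text{and}\quad
\big|\tr_x(\psi_{1/2}(b)^k)-\tfrac12\tr_x(g'_\la)\big|\le\eta_\la\quad(k=1,2).
\]
Eventually $\tr_x(g'_\la)>4\gamma$ and $\eta_\la<\gamma$, and then $b\lesssim g'$ by
\ref{transfer}(b). Write $\psi_{1/2}(b)=v^*v$ with $y=vv^*\in\Her(g')$. The contraction
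$y$ is dominated by the spectral projection of $g$ for $(\ep,1]$, so $\ep y\le g$. By
\eqref{fibre},
\[
|\tau(y^k)-\tfrac12\tau(g)|\le\eta_\la+\tfrac12|\tau(g'_\la)-\tau(g')|+\ep/2,
\]
which is at most $\ep$ for all $\tau$ when $\la$ is large.
\end{proof}

\section{Partitions of unity}

\begin{NN}\label{ultra}
Fix a free ultrafilter $\omega$ on $\N$, and let $A_\omega\supset A$ be the norm
ultrapower. Let $T_\omega$ be the set of traces $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ on
$A_\omega$, where $\tau_n\in T(A)$. For a self-adjoint $x=(x_n)$ one has
$\sup_{\tau\in T_\omega}\tau(x)=\lim_\omega\sup_{\tau\in T(A)}\tau(x_n)$.

Working term by term, we see that \ref{reg}(3) holds with $A_\omega$ and $T_\omega$ in
place of $A$ and $T(A)$. In the same way \ref{reg}(2), applied with $\eta/4$, and
\ref{cuntz}(ii) give the following.
\begin{enumerate}
\item[$(2')$] For every non-zero projection $e\in A$ and $\eta>0$, there is $\dt>0$
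such that, if $b\in(A_\omega)_+^1$ and $\sup_{\tau\in T_\omega}\tau(b)<\dt$, then
$\psi_\eta(b)=v^*v$ for some $v\in eA_\omega$.
\end{enumerate}
\end{NN}

\begin{lem}\label{variance}
Let $D\subset A_\omega$ be the \CA\ generated by $1$ and $m$ commuting self-adjoint
elements. There is a self-adjoint contraction $z\in A_\omega$ which commutes with $D$
and satisfies
\[
\tau(bz)=0\quad\text{and}\quad\tau(bz^2)\ge4^{-m-1}\tau(b)
\qquad(b\in D_+,\ \tau\in T_\omega).
\]
\end{lem}

\begin{proof}
Write $D=C(X)$ with $X\subset\R^m$. Fix a finite set ${\mathcal G}\subset D_+^1$ and
$\ep>0$. Products of tent functions on a fine cubical grid give a partition of unity
$g_1,\dots,g_n$ on $X$ and points $x_i\in X$ such that $|b(x)-b(x_i)|\le\ep$ whenever
$b\in{\mathcal G}$ and $g_i(x)\ne0$. Sorted by the parities of the coordinates of their
grid points, the $g_i$ fall into $2^m$ families, each consisting of mutually
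orthogonal functions.

Apply \ref{reg}(3) in $A_\omega$ to each $g_i$, with tolerance $\ep/n$. We obtain
positive contractions $y_i\in\Her(g_i)$ such that
\begin{equation}\label{moments}
\Big|\sum_ib(x_i)\tau(y_i^k)-\tfrac12\tau(b)\Big|\le2\ep
\qquad(k=1,2,\ \ b\in{\mathcal G},\ \tau\in T_\omega).
\end{equation}
Put $y=\sum_iy_i$. For $b\in{\mathcal G}$, the element $(b-b(x_i))y_i$ lies in
$\Her(g_i)$ and has norm at most $\ep$. Summing one family at a time, we get
\[
0\le y\le2^m,\qquad\Big\|by-\sum_ib(x_i)y_i\Big\|\le2^m\ep .
\]
The sum here is self-adjoint. Also $\tau(y_iy)\ge\tau(y_i^2)$, because $y\ge y_i\ge0$.
So \eqref{moments} gives
\[
\|[b,y]\|\le2^{m+1}\ep,\qquad|\tau(by)-\tfrac12\tau(b)|\le(2^m+2)\ep,\qquad
\tau(by^2)\ge\tfrac12\tau(b)-(4^m+2)\ep .
\]
These estimates are uniform in $\tau$, and $D$ is separable. The usual diagonal
argument (\cite[Lemma 3.1]{KR}) therefore provides $y\in A_\omega$, with
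$0\le y\le2^m$, for which they hold with $\ep=0$ for all $b\in D_+$. Put
$z=2^{-m}(y-\frac12)$. Then $\tau(bz)=0$, and
\[
4^m\tau(bz^2)=\tau(by^2)-\tau(by)+\tfrac14\tau(b)\ge\tfrac14\tau(b).\qedhere
\]
\end{proof}

By a \emph{partition} of a projection $q$ we mean a finite tuple of commuting positive
elements with sum $q$. A partition can be viewed as a random point of a simplex. We
push it towards the vertices by steps of mean zero.

\begin{prop}\label{round}
Let $(g_1,\dots,g_n)$ be a partition of a projection $q\in A_\omega$, and let $\dt>0$.
There is a partition $(a_1,\dots,a_n)$ of $q$ in $A_\omega$ such that
\begin{enumerate}
\item[{\rm (a)}] $[a_l,g_j]=0$ and $a_l\le Kg_l$ for all $l,j$ and some constant $K$;
\item[{\rm (b)}] $\sup_{\tau\in T_\omega}\tau\big(q-\sum_la_l^2\big)<\dt$.
\end{enumerate}
\end{prop}

\begin{proof}
On the simplex $\Delta=\{t\in[0,1]^n:\sum_lt_l=1\}$ consider the polynomials
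\[
\rho(t)=\sum_l(t_l-t_l^2),\qquad w_l(t)=t_l\Big(\sum_{j>l}t_j-\sum_{j<l}t_j\Big).
\]
Then $\sum_lw_l=0$ and $|w_l(t)|\le t_l$. If $\rho(t)>0$ and $l$ is the first index with
$t_l>0$, then $w_l(t)=t_l(1-t_l)>0$. Since $\{\rho\ge\dt/2\}$ is compact and $\rho\le1$,
there is $\kappa\in(0,1]$ such that
\begin{equation}\label{kappa}
\sum_lw_l^2\ge\kappa(\rho-\dt/2)\quad\text{on }\Delta.
\end{equation}

Let $a$ be a partition of $q$ which satisfies (a). Take $z$ from \ref{variance} for the
$2n$ elements $g_l,a_l$, and put
\[
a_l'=a_l+zw_l(a).
\]
All elements involved commute, $\sum_la'_l=q$, and $0\le a'_l\le2a_l$. So $a'$ is again
a partition of $q$ which satisfies (a). Moreover
\[
\rho(a')=\rho(a)-2z\sum_la_lw_l(a)-z^2\sum_lw_l(a)^2 .
\]
The middle term has trace zero. With $c=4^{-2n-1}\kappa$, Lemma \ref{variance} and
\eqref{kappa} give
\[
\tau(\rho(a'))-\dt/2\le(1-c)\big(\tau(\rho(a))-\dt/2\big)\qquad(\tau\in T_\omega).
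\]
The constant $c$ does not depend on $a$. Start from $a=g$ and repeat this step $k$
times, where $(1-c)^k<\dt/2$.
\end{proof}

\section{Commutative subalgebras}

\begin{thm}\label{comm}
Let $D\subset A$ be a commutative \SCA\ with unit $e\ne0$, let ${\cF}\subset D$ be finite,
and let $\ep,\sigma>0$. There is a \SCA\ $I\in{\cI}$ of $A$, with unit $p\le e$, such that
\[
\|[p,f]\|<\ep,\qquad\dist(pfp,I)<\ep,\qquad\tau(e-p)<\sigma
\qquad(f\in{\cF},\ \tau\in T(A)).
\]
\end{thm}

\begin{proof}
We may assume that the elements of ${\cF}$ are self-adjoint and that
$\sigma<\min_\tau\tau(e)$. It suffices to obtain the norm estimates with $12\ep$ in
place of $\ep$.

\medskip\noindent\emph{Step 1: a path, and small projections along it.}
Write $D=C(X)$. Choose an open cover $U_1,\dots,U_m$ of $X$, with no proper subcover,
such that each $f\in{\cF}$ varies by less than $\ep$ on each $U_i$. Join $i$ and $j$ by
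an edge if $U_i\cap U_j\ne\emptyset$. The components of this graph divide $X$ into
clopen sets. These can be treated separately, with $\sigma/m$ in place of $\sigma$, and
the results added. So we may assume that the graph is connected. Let
$i(1),\dots,i(n)$ be a walk in it which visits every vertex.

Let $\varphi_1,\dots,\varphi_m$ be a partition of unity on $X$ with
${\rm supp}\,\varphi_i\subset U_i$. Choose $x_i\in U_i$ lying in no other $U_j$. Then
$\varphi_i=1$ near $x_i$. By \ref{reg}(1), applied to functions supported near the
$x_i$, there are non-zero mutually orthogonal projections $e_1,\dots,e_n\in eAe$ with
\[
\varphi_{i(l)}e_l=e_l\quad\text{and}\quad\sum_l\tau(e_l)<\sigma\quad(\tau\in T(A)).
\]
Note that $\varphi_je_l=0$ for $j\ne i(l)$. Thus the non-zero projection
$q=e-\sum_le_l$ commutes with every $\varphi_j$. If the walk visits the vertex $i(l)$
exactly $\nu_l$ times, then the elements $g_l=q\varphi_{i(l)}/\nu_l$ form a partition
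of $q$.

\medskip\noindent\emph{Step 2: the element $h$ and the partial isometry $s$.}
Put $\eta=1/(3n)$. Choose $\dt>0$ for which $(2')$ of \ref{ultra} holds for $\eta$ and
each of $e_1,\dots,e_n$. Let $a_1,\dots,a_n\in A_\omega$ be given by \ref{round}. The
$g_l$ and $a_l$ generate a commutative \CA\ $C(Y)$ with unit $q$. In $C(Y)$ put
\[
h=\sum_ll\,a_l,\qquad r=\psi_\eta\Big(q-\sum_la_l^2\Big).
\]
Then $h$ takes values in $[1,n]$. By the choice of $\dt$, there are $v_l\in e_lA_\omega$
with $v_l^*v_l=r$ for $l=1,\dots,n$.

The functions $\beta_l(t)=\min\{1,(2-3|t-l|)_+\}$, $1\le l\le n$, form a partition of
unity on $[1,n]$. We have $\beta_l(t)=1$ if $|t-l|\le1/3$, and $\beta_l\beta_j=0$ if
$|l-j|>1$. Put
\[
b_l=(q-r)\beta_l(h)\in C(Y).
\]
Consider a point of $Y$ at which $r<1$. There $\max_ja_j\ge\sum_ja_j^2>1-\eta$. For the
index $j$ of the maximum we have $|h-j|\le n(1-a_j)<1/3$, so $b_l=0$ for $l\ne j$. Also
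$g_j>0$, by \ref{round}(a). This shows that
\begin{equation}\label{bl}
\text{the $b_l$ are mutually orthogonal, and $g_l>0$ wherever $b_l>0$.}
\end{equation}
Now define
\[
s_l=b_l^{1/2}+v_l\,\beta_l(h)^{1/2},\qquad s=\sum_ls_l\in eA_\omega q .
\]
Since $q,e_1,\dots,e_n$ are mutually orthogonal, \eqref{bl} gives
\begin{equation}\label{sl}
s_l^*s_j=0\quad(l\ne j),\qquad s_l^*s_l=b_l+r\beta_l(h)=\beta_l(h).
\end{equation}
In particular $s^*s=q$.

\medskip\noindent\emph{Step 3: $s$ intertwines each $f\in{\cF}$ with a function of $h$.}
Put
\[
\tilde f=\sum_if(x_i)\varphi_i,\qquad c_l=f(x_{i(l)}),\qquad
\theta_f=\sum_lc_l\beta_l .
\]
Then $\|f-\tilde f\|\le\ep$, $\tilde fe_l=c_le_l$ and $\tilde fq=\sum_jc_jg_j$. If
$g_lg_j\ne0$ or $|l-j|\le1$, then $U_{i(l)}$ meets $U_{i(j)}$, and so
$|c_l-c_j|\le2\ep$.

Since $\tilde fv_l=c_lv_l$, we have
\[
\tilde fs-\sum_lc_ls_l=\sum_l\Big(\sum_j(c_j-c_l)g_j\Big)b_l^{1/2}.
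\]
The right side belongs to $C(Y)$, and by \eqref{bl} its norm is at most $2\ep$. On the
other hand, $|\theta_f-c_l|\le2\ep$ at all points of $[1,n]$ where $\beta_l\ne0$. So
\eqref{sl} gives
\[
\Big\|s\theta_f(h)-\sum_lc_ls_l\Big\|^2
=\Big\|\sum_l\beta_l(h)\big(\theta_f(h)-c_lq\big)^2\Big\|\le4\ep^2 .
\]
Adding these estimates, we obtain
\begin{equation}\label{int}
\|fs-s\theta_f(h)\|<6\ep\qquad(f\in{\cF}).
\end{equation}

\medskip\noindent\emph{Step 4: return to $A$.}
Represent $s$ by a sequence in $eAq$, and $h$ by a sequence of self-adjoint elements
of $qAq$ with spectrum in $[1,n]$. Take a suitable term of each, and replace the first
by the partial isometry in its polar decomposition. We obtain $s\in eAq$ and
$h\in qAq$, now in $A$, which satisfy $s^*s=q$ and \eqref{int}.

We may also assume that ${\rm sp}(h)$ is a finite union of points and closed intervals
(cf.\ \cite[Lemma 2.4]{L07}). Indeed, subdivide $[1,n]$ finely. Let $\pi$ be the
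identity on each subinterval contained in ${\rm sp}(h)$. Every other subinterval
contains an open interval which misses ${\rm sp}(h)$. Let $\pi$ send the two sides of
this gap to the respective endpoints of the subinterval, and be linear on the gap.
Then $\pi(h)$ is close to $h$ and has a spectrum of the required kind.

Put $p=ss^*\le e$ and $I=s\,C^*(q,h)\,s^*\in{\cI}$. By \eqref{int}, $fp$ is within $6\ep$
of the self-adjoint element $s\theta_f(h)s^*$ of $I$. Hence $\|[p,f]\|<12\ep$ and
$\dist(pfp,I)<6\ep$. Finally, $\tau(e-p)=\tau(e-q)<\sigma$ for all $\tau\in T(A)$.
\end{proof}

\section{The reduction}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
A matrix algebra has tracial rank zero, so by \ref{inC1} we may assume that
$A\in{\cC}_1$. We show that $A$ is tracially in ${\cI}$. Let ${\cF}\subset A$ be finite, let
$\ep>0$, and let $a\in A_+$ be non-zero. By (1) and (2) of \ref{reg}, there is
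$\dt\in(0,1)$ such that $p'\lesssim a$ for every projection $p'\in A$ whose traces are
all less than $\dt$.

Fix $\la$ so large that \ref{transfer}(c) holds and
\[
\|[p_\la,x]\|<\ep,\qquad\|p_\la xp_\la-x_\la\|<\ep,\qquad\tau(1-p_\la)<\dt/2
\qquad(x\in{\cF},\ \tau\in T(A)).
\]
It suffices to find a \SCA\ $I\in{\cI}$, with unit $p\le p_\la$, such that
\begin{equation}\label{goal}
\|[p,x_\la]\|<\ep,\qquad\dist(px_\la p,I)<\ep,\qquad\tau(p_\la-p)<\dt/2
\qquad(x\in{\cF},\ \tau\in T(A)).
\end{equation}
For then $\|[p,x]\|<5\ep$, $\dist(pxp,I)<2\ep$, $p\ne0$ and $1-p\lesssim a$.

The projection $e=e_{\la,1}$ has rank one at every point. So $D=eC_\la e$ is
commutative, and $e$ is full in $C_\la$. Choose a row $W=(W_1,\dots,W_k)$ with entries in
$C_\la e$ and $WW^*=p_\la$, and put $E=W^*W$. The map $x\mapsto W^*xW$ is an isomorphism
from $p_\la Ap_\la$ onto $EM_k(eAe)E$. It takes $C_\la$ into $M_k(D)$, and it takes
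$\tau$ to $\tau\otimes{\rm Tr}$, which we again write as $\tau$. We use it to identify the
two algebras, so that $p_\la=E$.

Apply \ref{comm} to the matrix entries of $E$ and of the $x_\la$, $x\in{\cF}$, with both
tolerances equal to $1/n$. Let $I_n\in{\cI}$ be the resulting algebra, and let $Q_n$ be
the unit of $M_k(I_n)$. Then
\[
\|[Q_n,b]\|\to0\quad\text{and}\quad\dist(Q_nbQ_n,M_k(I_n))\to0
\qquad\text{for } b=E \text{ and for } b=x_\la .
\]
Functional calculus gives, for large $n$, projections $R_n\le E$ and
$R'_n\in M_k(I_n)$ whose distances from $EQ_n$ tend to $0$. So there are unitaries
$u_n\in M_k(eAe)$ with $\|u_n-1\|\to0$ and $u_nR_n'u_n^*=R_n$. The algebra
\[
J_n=u_nR_n'M_k(I_n)R_n'u_n^*
\]
belongs to ${\cI}$ and has unit $R_n$. Since $x_\la=Ex_\la E$, we have
$\|[R_n,x_\la]\|\to0$ and $\dist(R_nx_\la R_n,J_n)\to0$. Moreover
\[
\tau(E-R_n)\le\tau(E-EQ_nE)+k\|EQ_nE-R_n\|\le k/n+k\|EQ_nE-R_n\|\to0 .
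\]
Thus $p=R_n$ and $I=J_n$ satisfy \eqref{goal} when $n$ is large.
\end{proof}

To pass from tracial rank one to an inductive limit, we use two results which
predate \cite{L15}. The first is Theorem 10.10 of \cite{L07}, combined with the
description of the range of the invariant given in that paper, which rests on
\cite{Vi}. The combined statement is recorded in \cite[Theorem 1.2]{W16}.

\begin{thm}[Lin]\label{class}
A unital separable simple amenable \CA\ which has tracial rank at most one and
satisfies the UCT is isomorphic to a unital simple AH-algebra with no dimension
growth.
\end{thm}

\begin{thm}[Dadarlat, {\cite[Theorem 1.1]{D}}]\label{uct}
Let $A$ be a separable amenable \CA. If every finite subset of $A$ lies arbitrarily
close to a \SCA\ which satisfies the UCT, then $A$ satisfies the UCT.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Combine \ref{T3} and \ref{class}.
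\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
A \SCA\ at distance less than $1$ from $1_A$ contains $1_A$. So $A$ is tracially in some
${\cI}_d$, with $p=1$. We may assume that $A$ is infinite dimensional. By \ref{inC1} and
\ref{T3}, $A$ has tracial rank at most one. Blocks are amenable and satisfy the UCT.
Amenability is preserved by local approximation, so $A$ is amenable, and it satisfies
the UCT by \ref{uct}. Now apply \ref{class}.
\end{proof}

The same argument gives the conclusion of \ref{T2} for every separable amenable
algebra in ${\cC}_1$ which satisfies the UCT. We also recover Theorem 1.3 of \cite{L15},
which was not needed above.

\begin{cor}
Every separable amenable \CA\ $A$ in ${\cC}_1$ is ${\cZ}$-stable.
\end{cor}

\begin{proof}
The algebra $A$ is infinite dimensional, and it has tracial rank at most one by
\ref{T3}. By \cite[Section 5]{L07}, it is therefore tracially approximately divisible.
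In particular, given a finite set ${\cF}\subset A$, $\ep>0$ and $L\in\N$, there is a finite
dimensional \SCA\ $B$, with all summands of size at least $L$, whose unit ball commutes
with ${\cF}$ to within $\ep$ and whose unit has all traces greater than $1-\ep$. For
$k\le L$, $B$ contains a copy of $M_k$ whose unit $q$ satisfies $\tau(1-q)<\ep+k/L$ for
all $\tau\in T(A)$. Given a non-zero $a\in A_+$, we get $1-q\lesssim a$ from \ref{reg} by
taking $\ep$ small and $L$ large. Thus $A$ is tracially ${\cZ}$-absorbing. By
\cite[Theorem 4.1]{HO}, a unital separable simple amenable \CA\ with this property is
${\cZ}$-stable.
\end{proof}

\section{Appendix}

We use the following basic facts about semialgebraic sets (see \cite{BCR}). A
semialgebraic map does not raise dimension, and the dimension of its domain is at most
that of its image plus the largest dimension of a fibre.

\begin{proof}[\bf Proof of Lemma \ref{rank}]
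Let $0<\ep<\gamma/2$. Choose a partition of unity $\{\varphi_j\}$ on $X$, with at most
$d+1$ members non-zero at any point, and points $x_j$, such that
$a'=\sum_j\varphi_ja(x_j)$ and $b'=\sum_j\varphi_jb(x_j)$ satisfy $\|a-a'\|<\ep$ and
$\|b-b'\|<\ep$. The pairs $(a'(x),b'(x))$ lie in a finite union of convex polytopes of
dimension at most $d$, consisting of pairs of positive matrices. Let $S$ be the set of
those $(\alpha,\beta)$ in this union for which
\[
\rank\,(\alpha-\ep)_++d\le\rank\,(\beta-\ep)_+ .
\]
By the min-max principle, $(a'(x),b'(x))\in S$ for all $x\in X$.

Let $Z$ be the set of all $(\alpha,\beta,\xi,v)\in S\times\C^r\times M_r$ such that $\xi$
is a unit vector in the range of $(\alpha-\ep)_+$ and $(\beta-\ep)_+v\xi=0$. The sets $S$
and $Z$ are semialgebraic, because $(\alpha-\ep)_+$ is the unique matrix $c\ge0$ with
$c\ge\alpha-\ep$ and $c(c-\alpha+\ep)=0$. Fix $(\alpha,\beta)\in S$, and let $i$ and $j$ be
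the two ranks above. Then $\xi$ ranges over a sphere of real dimension $2i-1$, and for
each $\xi$ the matrix $v$ ranges over a subspace of complex codimension $j\ge i+d$.
Hence $\dim Z\le d+(2r^2-2d-1)<2r^2$. So some $v\in M_r$ is not the last coordinate of
any point of $Z$.

Put $a_1=(a'-2\ep)_+$ and $b_1=(b'-\ep)_+$. The set of pairs $(x,\xi)$ with $\|\xi\|=1$ and
$(2\ep-a'(x))_+\xi=0$ is compact. On this set $b_1(x)v\xi\ne0$, so
$\|b_1(x)v\xi\|^2\ge\kappa$ there for some $\kappa>0$. It follows that
$\kappa a_1^2\le a_1v^*b_1^2va_1$. Therefore $a_1\lesssim b_1\lesssim b$. Since
$\|a-a_1\|<3\ep$ and $\ep$ is arbitrarily small, $a\lesssim b$.
\end{proof}

\end{document}
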